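\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\inter}[2]{\mathopen{[\![}#1,#2\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{The existence problem for linear maps that send\\
non-singular matrices to matrices of full rank}
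\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every field $\K$ and every $n$, we determine, with finitely many exceptions, the pairs $p\leq q$ for which some linear map $\Mat_n(\K)\to\Mat_{q,p}(\K)$ has rank $p$ at every non-singular matrix. Over an algebraically closed field, the condition is that each prime power dividing $n$ has a multiple between $p$ and $q$; no multiple of $n$ itself is needed. Over the reals and for odd $n$, we construct linear preservers of non-singularity from $\Mat_n(\R)$ to $\Mat_p(\R)$ for all $p\geq n^5$, whereas the Hurwitz--Radon construction needs exponential size.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $n,p,q$ are integers with $n\geq 2$ and $1\leq p\leq q$. We write $\Mat_{q,p}(\K)$ for the space of matrices with $q$ rows and $p$ columns, $\Mat_n(\K)$ for $\Mat_{n,n}(\K)$, and $\GL_n(\K)$ for the group of non-singular matrices. The set of integers from $p$ to $q$ is $\inter{p}{q}$, and $v_\ell$ is the $\ell$-adic valuation. A linear space of square matrices is \textbf{non-singular} if its non-zero elements are invertible.

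A \textbf{full-rank preserver} is a linear map $f:\Mat_n(\K)\to\Mat_{q,p}(\K)$ such that
$$\forall A\in\GL_n(\K),\quad \rk f(A)=p.$$
When one exists, we call the pair $(p,q)$ \textbf{admissible} (for $\K$ and $n$).

\vskip 2mm
For $p=q=n$ these maps are completely known. The bijective ones were classified by Dieudonn\'e \cite{Dieudonne}. The others were classified by de Seguins Pazzis \cite{dSP}: they have the form $A\mapsto\alpha(Ax)$ or $A\mapsto\alpha(A^tx)$, where $x\neq0$ and $\alpha$ parametrizes an $n$-dimensional non-singular space. Preservers of rank conditions between spaces of different sizes were studied by Li, Rodman and \v{S}emrl \cite{LRS}. In that setting the first question is whether a preserver exists at all. Recently Huang \cite{Huang} met full-rank conditions on blocks in his description of the preservers of a fixed rank. He obtained an obstruction from the degree of the locus where the rank drops, and showed that it is not the only one in general.

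The following statement collects the classical facts on admissible pairs.

\begin{theo}\label{known}
\begin{enumerate}[(i)]
\item If $\inter pq$ contains a multiple of $n$, then $(p,q)$ is admissible. This is always the case when $q-p\geq n-1$.
\item If $(p,q)$ is admissible, then $q\geq n$.
\item If $\K$ is algebraically closed, then $(p,p)$ is admissible if and only if $n$ divides $p$.
\item Let $\K=\R$, and let $h$ be the least integer such that $\Mat_h(\R)$ contains an $n$-dimensional non-singular space. If $(p,p)$ is admissible, then $v_2(p)\geq v_2(n)$. If $p\in n\N+h\N$, then $(p,p)$ is admissible.
\end{enumerate}
\end{theo}

For (i), keep $p$ columns of $\operatorname{diag}(A,\dots,A)$ and add zero rows. For (ii), fix $x\neq0$: the space of all $A$ with $f(A)x=0$ has codimension at most $q$ and contains no invertible matrix, so Dieudonn\'e's theorem \cite{Dieudonne} gives $q\geq n$. In (iii), $\det f$ is a constant times a power of $\det$. Point (iv) comes from direct sums and from the theorem of Adams, Lax and Phillips \cite{ALP}, by which the largest non-singular spaces in $\Mat_p(\R)$ have dimension $\rho(p)$, the Hurwitz--Radon number. That theorem also shows that $h$ is a power of $2$ and that $h\geq 2^{n/2-1}$.

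One may ask whether these direct sums account for all the admissible pairs. Two examples point the other way.

\begin{ex}
View the columns $x,y,z$ of $A\in\Mat_3(\R)$ as pure quaternions, hence as vectors of $\R^4$, and let $L_x\in\Mat_4(\R)$ be the matrix of left multiplication by $x$. Then
$$\det\begin{bmatrix}L_x& y\\ z^t&0\end{bmatrix}=\|x\|^2\,\langle z,xy\rangle=\|x\|^2\det A.$$
Thus $(5,5)$ is admissible for $n=3$, although $5\notin 3\N+4\N$.
\end{ex}

\begin{ex}
Let $U(A)$ and $V(A)$ be matrices that depend linearly on $A$. For invertible $A$,
$$\rk\begin{bmatrix}0&-U(A)\\ V(A)&A\end{bmatrix}=n+\rk\bigl(U(A)\,A^{-1}\,V(A)\bigr).$$
So a linear map has access to $A^{-1}$, at the cost of $n$ more rows and $n$ more columns.
\end{ex}

Our answer depends on the field only through the following notion.

\begin{Def}
A prime $\ell$ is \textbf{special} for $\K$ when the degree of every finite extension of $\K$ is a power of $\ell$.
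\end{Def}

Every prime is special for an algebraically closed field, and any other field has at most one special prime. For $\R$ it is $2$. Finite fields and number fields have none.

\begin{theo}[Main theorem]\label{main}
Consider the condition
\begin{center}
\textup{(L)}\quad for every prime $\ell$ that is special for $\K$, the set $\inter pq$ contains a multiple of $\ell^{v_\ell(n)}$.
\end{center}
\begin{enumerate}[(a)]
\item Every admissible pair satisfies \textup{(L)}.
\item There is an integer $p_0$, depending only on $\K$ and $n$, such that every pair that satisfies \textup{(L)} and $p\geq p_0$ is admissible.
\end{enumerate}
In particular, for given $\K$ and $n$, all but finitely many pairs satisfying \textup{(L)} are admissible.
\end{theo}

The last sentence follows from (b) and Theorem \ref{known}(i). The multiple in (L) may change with $\ell$, and this is what produces new preservers over algebraically closed fields. Exceptions do occur: for $\K=\mathbb{C}$ and $n=6$, the pair $(2,3)$ satisfies (L) but violates Theorem \ref{known}(ii). We do not determine the exceptions in general, but we bound them in two main cases.

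\begin{theo}\label{bounds}
\begin{enumerate}[(a)]
\item If $\K$ is algebraically closed and $D$ is the largest prime power that divides $n$, one can take $p_0=n^{CD}$, where $C$ is an absolute constant.
\item If $\K=\R$ and $n$ is odd, then $(n^4+1,n^4+1)$ is admissible, and so is every pair with $p\geq n^5$.
\end{enumerate}
\end{theo}

In comparison, the direct sums of Theorem \ref{known}(iv) give no size below $2^{n/2-1}$ other than the multiples of $n$. We do not know whether a polynomial bound holds over $\R$ for every even $n$.

\vskip 2mm
We proceed in three stages:
\begin{itemize}
\item Section \ref{conseq} spells out what Theorem \ref{main} says over particular fields;
\item Section \ref{proof} proves it, by constructing preservers that involve $A^{-1}$ and then linearizing them, and by testing a given preserver on non-singular spaces;
\item Section \ref{size} estimates the size of the construction and proves Theorem \ref{bounds}.
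\end{itemize}

\section{Consequences over particular fields}\label{conseq}

In this section we take Theorem \ref{main} for granted.

\begin{cor}
Assume that $\K$ is algebraically closed. The following are equivalent:
\begin{enumerate}[(i)]
\item the admissible pairs are exactly those for which $\inter pq$ contains a multiple of $n$;
\item $n$ is a prime power.
\end{enumerate}
Moreover, for every $n$ and all large enough $p$, the pair $(p,p+1)$ is admissible if and only if $n$ divides $p(p+1)$.
\end{cor}

\begin{proof}
If $n$ is a prime power, (i) follows from Theorem \ref{main}(a) and Theorem \ref{known}(i). Since $p$ and $p+1$ are coprime, condition (L) for $(p,p+1)$ means that $n$ divides $p(p+1)$, whence the last statement. If $n$ has $\omega\geq2$ prime factors, this congruence has $2^\omega$ solutions modulo $n$. Only two of them put a multiple of $n$ in $\inter p{p+1}$, so (i) fails.
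\end{proof}

For instance, there are full-rank preservers $\Mat_6(\mathbb{C})\to\Mat_{p+1,p}(\mathbb{C})$ for all large $p$ congruent to $2$ or $3$ modulo $6$. For other values of $n$ the gain over direct sums is much larger.

\begin{cor}
Assume that $\K$ is algebraically closed, and let $D$ be the largest prime power that divides $n$. The least $e$ such that $(p,p+e)$ is admissible for all large $p$ is $D-1$. In particular, it is at most $\log_2 n$ when $n=\operatorname{lcm}(1,2,\dots,m)$.
\end{cor}

\begin{proof}
Any $D$ consecutive integers contain a multiple of each prime power that divides $n$. If $e<D-1$ and $p\equiv1 \pmod D$, then $\inter p{p+e}$ contains no multiple of $D$. For $n=\operatorname{lcm}(1,\dots,m)$ we have $D\leq m$ and, classically, $n\geq 2^{m-1}$.
\end{proof}

Over $\R$, condition (L) asks for a multiple of $2^{v_2(n)}$ in $\inter pq$. It characterizes the admissible pairs without exception when $n$ is a power of $2$, by Theorem \ref{known}(i). Over a field with no special prime, (L) is void and all but finitely many pairs are admissible. For the usual fields that are not algebraically closed, part (b) of Theorem \ref{main} could also be obtained from direct sums with non-singular spaces. Its real content lies in the algebraically closed case, where there is no non-singular space of dimension greater than $1$.

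\section{Proof of the main theorem}\label{proof}

We let $X=(x_{ij})$ be the generic $n\times n$ matrix, and we set $\delta:=\det X$ and $Y=(y_{ij}):=X^{-1}$. A matrix is \textbf{linear} when its entries are linear forms in the $x_{ij}$.

\subsection{A linearization principle}

Linearization by Schur complements goes back to Higman \cite{Higman}, and it underlies Valiant's universality theorem for the determinant \cite{Valiant}. In the usual form, the pivots are identity matrices and the result is affine. We need a homogeneous result, so we use $X$ itself as the pivot.

\begin{Def}
A \textbf{chain} is a product
$$U_0\,\Delta_1^{-1}\,U_1\,\Delta_2^{-1}\cdots\Delta_s^{-1}\,U_s\qquad(s\geq0),$$
in which the $U_i$ are linear matrices and each $\Delta_i$ has the form $\operatorname{diag}(X,\dots,X)$. Its \textbf{size} is the sum of the orders of the $\Delta_i$, a multiple of $n$.
\end{Def}

\begin{lemma}\label{schur}
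Let $F$ be a $q\times p$ matrix that is a sum of chains, of total size $N$. Then there is a linear map $f:\Mat_n(\K)\to\Mat_{q+N,p+N}(\K)$ such that $\rk f(A)=N+\rk F(A)$ for all $A\in\GL_n(\K)$.
\end{lemma}

\begin{proof}
Take a chain with $s\geq1$. Let $T$ be the block upper bidiagonal matrix with diagonal blocks $\Delta_1,\dots,\Delta_s$ and superdiagonal blocks $-U_1,\dots,-U_{s-1}$. The upper right block of $T^{-1}$ is $\Delta_1^{-1}U_1\cdots U_{s-1}\Delta_s^{-1}$. Hence the chain equals $UT^{-1}V$, where $U$ is $U_0$ followed by zero blocks and $V$ is $U_s$ preceded by zero blocks.

For a sum of chains, put the $U$'s side by side, stack the $V$'s and take the direct sum of the $T$'s. Collecting in $F_0$ the chains with $s=0$, we obtain $F=F_0+UT^{-1}V$. Here $F_0,U,V,T$ are linear, and $T$ has order $N$ and determinant $\delta^{N/n}$. The linear matrix
$$f:=\begin{bmatrix}F_0&-U\\ V&T\end{bmatrix}$$
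has Schur complement $F$ with respect to $T$, which proves the rank formula.
\end{proof}

\begin{lemma}\label{laurent}
A matrix whose entries are homogeneous of degree $1$ in $\K[x_{ij},\delta^{-1}]$ is a sum of chains.
\end{lemma}

\begin{proof}
We have $\delta^{-1}=\det Y$. So each entry is a linear combination of monomials in the $x_{ij}$ and the $y_{ij}$, with one more factor of the first kind than of the second. Such a monomial can be written
$$\mu=\lambda_0\,y_{k_1l_1}\,\lambda_1\cdots y_{k_sl_s}\,\lambda_s,$$
where the $\lambda_m$ are linear forms in the $x_{ij}$. If $s=0$ there is nothing to prove. Otherwise, denoting standard basis columns by $e_i$, the matrix with the single entry $\mu$ in position $(i,j)$ is the chain
$$(\lambda_0e_ie_{k_1}^t)\,X^{-1}\,(\lambda_1e_{l_1}e_{k_2}^t)\,X^{-1}\cdots X^{-1}\,(\lambda_se_{l_s}e_j^t).\qedhere$$
\end{proof}

\subsection{Homogeneous invertible matrices}

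Let $S$ be the multiplicative set of the forms in the $x_{ij}$ that vanish nowhere on $\GL_n(\K)$; it contains $\delta$. The ring $\calR:=S^{-1}\K[x_{ij}]$ is $\Z$-graded, and its elements can be evaluated at every $A\in\GL_n(\K)$.

\begin{Def}
Let $P=\sum_{j=1}^Nt^{a_j}$ and $Q=\sum_{i=1}^Nt^{b_i}$ belong to $\N[t,t^{-1}]$. We write $P\sim Q$ when there is a matrix in $\GL_N(\calR)$ whose $(i,j)$ entry is homogeneous of degree $a_j-b_i$ for all $i,j$.
\end{Def}

In other words, two graded free $\calR$-modules are isomorphic. This is an equivalence relation, and it is compatible with sums and with multiplication by $t^{\pm1}$. Therefore
$$\calI:=\{P-Q\mid P\sim Q\}$$
is an ideal of $\Z[t,t^{-1}]$. For $1\leq d\leq n$, the compound matrix $\Lambda^dX$ is invertible over $\calR$, has order $\binom nd$ and has entries of degree $d$. Hence
\begin{equation}\label{wedge}
n(t-1)\in\calI\qquad\text{and}\qquad\binom nd(t^d-1)\in\calI .
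\end{equation}
The matrices $X^{a-b}$ also show that
\begin{equation}\label{shift}
nt^a\sim nt^b\qquad\text{for all }a,b\in\Z .
\end{equation}
Each prime that is not special gives one more relation.

\begin{lemma}\label{nonspecial}
If the prime $\ell$ is not special for $\K$, then $t^k-1\in\calI$ for some positive integer $k$ prime to $\ell$.
\end{lemma}

\begin{proof}
We first find a proper finite extension of $\K$ of degree prime to $\ell$. If $\K$ is imperfect and its characteristic is not $\ell$, take a purely inseparable one. Otherwise all inseparability degrees are powers of $\ell$, so some finite Galois extension has a group that is not an $\ell$-group. We then take the fixed field of a Sylow $\ell$-subgroup.

Consequently there is an irreducible polynomial over $\K$ of degree $k_0>1$ prime to $\ell$. Homogenizing it, we get a binary form $\nu$ with no non-trivial zero over $\K$. Define
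$$\sigma_1:=x_{11},\qquad \sigma_{i+1}:=\nu\bigl(\sigma_i,\,x_{i+1,1}^{\deg\sigma_i}\bigr).$$
The form $\sigma_n$ has degree $k:=k_0^{n-1}$, and it vanishes at $A\in\Mat_n(\K)$ only when the first column of $A$ is zero. So $\sigma_n$ is a unit of $\calR$, and $t^k\sim1$.
\end{proof}

\subsection{Putting the primes together}\label{glue}

We now prove part (b) of Theorem \ref{main}. The use of exterior powers to separate the primes is modelled on the primary decomposition of central simple algebras.

\begin{prop}\label{stable}
If $(p,q)$ satisfies \textup{(L)}, then $(p+N,q+N)$ is admissible for some multiple $N\geq 0$ of $n$.
\end{prop}

\begin{proof}
Set $e:=q-p$, and $d_\ell:=\ell^{v_\ell(n)}$ for each prime $\ell$ that divides $n$. If such a prime is special, (L) provides $j_\ell\in\inter0e$ with $d_\ell\mid p+j_\ell$. By the Chinese remainder theorem, we can choose $a_1,\dots,a_e\in\inter0{n-1}$ such that, for all these special primes,
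$$a_i\equiv1\pmod{d_\ell}\quad\text{if }i\leq j_\ell,\qquad a_i\equiv0\pmod{d_\ell}\quad\text{if }i>j_\ell .$$
Set
$$z:=pt+\sum_{i=1}^et^{a_i}-q=p(t-1)+\sum_{i=1}^e(t^{a_i}-1).$$

\noindent\emph{Step 1: $z\in\calI$.} The integers $m$ with $mz\in\calI$ form an ideal of $\Z$. Since $t-1$ divides $z$, this ideal contains $n$, by \eqref{wedge}. It is therefore enough to show that, for each prime $\ell$ dividing $n$, it contains an integer prime to $\ell$. Write $d:=d_\ell$ and $c:=\binom nd$. By Lucas's theorem, $c$ is prime to $\ell$.
\begin{itemize}
\item Assume that $\ell$ is special. The choice of the $a_i$ gives
\begin{equation}\label{local}
z=(p+j_\ell)(t-1)+(t^d-1)\,w_\ell\qquad\text{with }w_\ell\in\Z[t].
\end{equation}
The integer $m_\ell:=c\,n/d$ is prime to $\ell$. It is a multiple of $c$, and $m_\ell(p+j_\ell)$ is a multiple of $n$. So $m_\ell z\in\calI$, by \eqref{wedge}.
\item Assume that $\ell$ is not special, and take $k$ as in Lemma \ref{nonspecial}. As $k$ and $d$ are coprime, $t-1$ lies in the ideal generated by $t^k-1$ and $t^d-1$. Hence $c(t-1)\in\calI$, and $cz\in\calI$.
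\end{itemize}

\noindent\emph{Step 2: a preserver of degree $1$.} Write $z=P-Q$ with $P\sim Q$, and set $N_1:=nQ(1)$. By \eqref{shift}, $nQ$ is equivalent both to $N_1t$ and to $N_1$. Thus
\begin{equation}\label{three}
\begin{aligned}
(p+N_1)\,t+\sum_it^{a_i}\;&\sim\; pt+\sum_it^{a_i}+nQ\;=\;q+P+(n-1)Q\\
&\sim\; q+nQ\;\sim\; q+N_1 .
\end{aligned}
\end{equation}
We obtain a matrix in $\GL_{q+N_1}(\calR)$ in which $p+N_1$ columns have all their entries homogeneous of degree $1$. These columns form a matrix $F$ such that $\rk F(A)=p+N_1$ for every $A\in\GL_n(\K)$.

\vskip 2mm
\noindent\emph{Step 3: linearization.} Let $\sigma\in S$ be a common denominator of the entries of $F$. The element $\sigma^n\delta^{-\deg\sigma}$ has degree $0$ and vanishes nowhere on $\GL_n(\K)$. After multiplying $F$ by it, we may assume that the entries of $F$ are homogeneous of degree $1$ in $\K[x_{ij},\delta^{-1}]$. Lemmas \ref{laurent} and \ref{schur} now give a full-rank preserver into $\Mat_{q+N,p+N}(\K)$, where $N-N_1$ is the total size of the chains.
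\end{proof}

Condition (L) depends only on $q-p$ and on $p$ modulo $n$. If $f$ is a full-rank preserver, so is $A\mapsto f(A)\oplus A$; hence admissibility passes from $(p,q)$ to $(p+n,q+n)$. Pairs with $q-p\geq n-1$ are admissible by Theorem \ref{known}(i). It only remains to apply Proposition \ref{stable} to the finitely many pairs that satisfy (L) with $1\leq p\leq n$ and $q-p\leq n-2$. Taking for $p_0$ the largest of the resulting integers $p+N$ proves Theorem \ref{main}(b).

\subsection{Two classical obstructions}

The first obstruction is a version modulo $\ell$ of the argument by which Behrend \cite{Behrend} proved Hopf's theorem on non-singular bilinear maps.

\begin{lemma}\label{behrend}
Let $d$ be a power of a prime $\ell$, and assume that $\inter pq$ contains no multiple of $d$. Let $\F_0$ be a field and $\mu:\F_0^d\times\F_0^p\to\F_0^q$ be a bilinear map. Then there are a finite extension $\F$ of $\F_0$, of degree prime to $\ell$, and non-zero vectors $v\in\F^d$ and $x\in\F^p$ such that $\mu(v,x)=0$.
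\end{lemma}

\begin{proof}
Write $q=\alpha d+\beta$ with $0\leq\beta\leq d-1$. The assumption gives $\alpha d\leq p-1$. So $\mathbb{P}^{d-1}\times\mathbb{P}^{p-1}$ contains a product of linear subspaces $\mathbb{P}^\beta\times\mathbb{P}^{\alpha d}$, which has dimension $q$. On this product, $\mu$ is a section of the bundle $\mathcal{O}(1,1)^{\oplus q}$.

The top Chern class of a vector bundle is represented by a cycle supported on the zero scheme of any given section \cite[Proposition 14.1]{Fulton}. Here it is a zero-cycle of degree $\binom q\beta$, and $\binom q\beta\equiv1\pmod\ell$ by Lucas's theorem. Hence the zero scheme has a closed point of degree prime to $\ell$. We let $\F$ be its residue field.
\end{proof}

The second obstruction is topological. It is contained in the computation by Baum and Browder \cite{BB} of the cohomology of the projective orthogonal groups.

\begin{theo}[Baum--Browder]\label{baum}
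Let $n$ be even and $d:=2^{v_2(n)}$. The class $\eta\in H^1(\SO(n)/\{\pm I_n\};\Z/2)$ of the double covering by $\SO(n)$ satisfies $\eta^{d-1}\neq0$ and $\eta^d=0$.
\end{theo}

\subsection{Testing a preserver on non-singular spaces}

We prove part (a) of Theorem \ref{main}. Let $f:\Mat_n(\K)\to\Mat_{q,p}(\K)$ be a full-rank preserver, let $\ell$ be a special prime that divides $n$, and set $d:=\ell^{v_\ell(n)}$. We must find a multiple of $d$ in $\inter pq$.

\vskip 2mm
\noindent\textbf{Case 1: $\K$ is not real closed.} We claim that there are fields $\K\subset\F_0\subset\mathbb{L}$, with $[\mathbb{L}:\F_0]=d$, such that $f$ remains a full-rank preserver over every finite extension of $\F_0$ of degree prime to $\ell$.
\begin{itemize}
\item If $\K$ is algebraically closed, take $\F_0=\K(u)$ and $\mathbb{L}=\K(u^{1/d})$, with $u$ an indeterminate. By the Nullstellensatz, a power of $\delta$ lies in the ideal generated by the $p\times p$ minors of $f(X)$. So $f$ is a full-rank preserver over every extension of $\K$.
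\item Otherwise, take $\F_0=\K$. It has no proper finite extension of degree prime to $\ell$, so only $\mathbb{L}$ is needed. If $\K$ is imperfect, its characteristic is $\ell$, and we adjoin a $d$-th root of an element that is not an $\ell$-th power. If $\K$ is perfect, the Artin--Schreier theorem shows that it has finite Galois extensions of arbitrarily large degree. Their groups are $\ell$-groups, so one of them has a subgroup of index $d$, and we take its fixed field.
\end{itemize}
Identify $\F_0^n$ with $\mathbb{L}^{n/d}$. The multiplications by the elements of $\mathbb{L}$ form a $d$-dimensional non-singular space $V\subset\Mat_n(\F_0)$. If $\F$ is a finite extension of $\F_0$ of degree prime to $\ell$, then $\mathbb{L}\otimes_{\F_0}\F$ is a field because the two degrees are coprime. So $V\otimes_{\F_0}\F$ is still non-singular, and the bilinear map
$$V\times\F_0^p\longrightarrow\F_0^q,\qquad(A,x)\longmapsto f(A)x$$
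has no non-trivial zero over $\F$. By Lemma \ref{behrend}, $\inter pq$ contains a multiple of $d$.

\vskip 2mm
\noindent\textbf{Case 2: $\K$ is real closed.} Then $\ell=2$ and $n$ is even. For fixed $n,p,q$, admissibility is a first-order statement, so Tarski's principle lets us assume that $\K=\R$. Let $\xi$ be the line bundle $(\SO(n)\times\R)/\{\pm1\}$ over $\SO(n)/\{\pm I_n\}$. Its first Stiefel--Whitney class is the class $\eta$ of Theorem \ref{baum}.

The map $(A,x)\mapsto f(A)x$ is unchanged when both arguments change sign. It therefore embeds $\xi^{\oplus p}$ in the trivial bundle of rank $q$. The quotient bundle has rank $q-p$ and total Stiefel--Whitney class $(1+\eta)^{-p}$. Let $j\in\inter0{d-1}$ be such that $d\mid p+j$. Since $(1+\eta)^d=1+\eta^d=1$, the total class equals $(1+\eta)^j$. Its component of degree $j$ is $\eta^j\neq0$, so $j\leq q-p$. Thus $p+j$ is a multiple of $d$ in $\inter pq$, and Theorem \ref{main} is proved.

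\section{The size of the construction}\label{size}

\subsection{Algebraically closed fields}

\begin{proof}[Proof of Theorem \ref{bounds}(a)]
By the end of Section \ref{glue}, it suffices to prove Proposition \ref{stable} with $N\leq n^{O(D)}$ when $1\leq p\leq n$ and $e\leq n-2$. We keep the notation of its proof. All implied constants are absolute.

Call \emph{elementary} the polynomials $\pm t^an(t-1)$ and $\pm t^a\binom n{d_\ell}(t^{d_\ell}-1)$ with $0\leq a<n$. In \eqref{local}, the polynomial $w_\ell$ has degree less than $n$, and the absolute values of its coefficients add up to at most $n^2$. Also $m_\ell\leq n^{D+1}$. So $nz$ and each $m_\ell z$ are sums of at most $n^{O(D)}$ elementary polynomials.

The integer $n$ and the $m_\ell$ have no common factor. We can thus write $1=\sum_\ell u_\ell m_\ell-vn$ with $0\leq u_\ell<n$, and then $|v|\leq n^{O(D)}$. Hence $z$ itself is a sum of at most $n^{O(D)}$ elementary polynomials. It follows that $z=P-Q$, where $Q(1)\leq n^{O(D)}$, all exponents in $P$ and $Q$ lie in $\inter0{2n}$, and $P\sim Q$ is realized by a block diagonal matrix with blocks $X^{\pm1}$ and $\Lambda^{d_\ell}(X^{\pm1})$.

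Up to permutations, the first and last equivalences in \eqref{three} are realized by block diagonal matrices with blocks $1$ and $X^a$, where $|a|\leq2n$. So $F$ has at most $n^{O(D)}$ entries, and they already lie in $\K[x_{ij},\delta^{-1}]$. After expanding the minors, each entry is a sum of at most $n^2D!$ products of three factors: an entry of some $X^a$, a signed monomial of degree at most $D$ in the entries of $X$ or of $Y$, and an entry of some $X^b$. Each product has degree $1$, so it can be written
$$(G_0G_1\cdots G_s)\,(H_1\cdots H_s),\qquad s\leq5n .$$
Here both brackets are $1\times1$, all factors have at most $n$ rows and $n$ columns, the $G_i$ are linear in $X$, and the $H_i$ are linear in $Y$. With identity matrices of suitable orders, this product equals
$$(G_0\otimes I)(I\otimes H_1)(G_1\otimes I)\cdots(I\otimes H_s)(G_s\otimes I).$$

A row of linear forms in $Y$ has the form $\sum_{k=1}^ne_k^t\,Y\,C_k$ with constant matrices $C_k$. Hence a matrix of such forms with $r$ rows can be written $B\operatorname{diag}(Y,\dots,Y)\,C$, with $B$ and $C$ constant and $rn$ diagonal blocks. Each $I\otimes H_i$ has at most $n^2$ rows, so the product above is a chain of size at most $sn^4\leq5n^5$. Altogether $F$ is a sum of chains of total size at most $n^{O(D)}$, and Lemma \ref{schur} concludes the proof.
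\end{proof}

\subsection{Real matrices of odd order}

For odd $n$, one rational function replaces all the exterior powers.

\begin{proof}[Proof of Theorem \ref{bounds}(b)]
Set
$$\varphi:=\bigl(x_{11}^{n+1}+x_{21}^{n+1}+\dots+x_{n1}^{n+1}\bigr)\det Y .$$
Since $n+1$ is even, $\varphi$ vanishes nowhere on $\GL_n(\R)$. We write it as a sum of short chains by means of the Faddeev--Le Verrier recursion \cite[Chapter IV]{Gantmacher}. This states that if
$$B_1:=I_n\qquad\text{and}\qquad B_{k+1}:=YB_k-\frac{\tr(YB_k)}k\,I_n,$$
then $\det Y=(-1)^{n-1}\tr(YB_n)/n$.

Identify $n\times n$ matrices with columns of length $n^2$ by stacking their columns. Left multiplication by $Y$ then becomes $\Delta^{-1}$, where $\Delta:=\operatorname{diag}(X,\dots,X)$ has order $n^2$. The other operations in the recursion are linear with constant coefficients. Hence there are constant matrices $C_0,\dots,C_n$, the first a row and the last a column, such that
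$$\det Y=C_0\,\Delta^{-1}\,C_1\,\Delta^{-1}\cdots\Delta^{-1}\,C_n .$$
Multiplying each of the $n+1$ matrices $C_k$ by $x_{i1}$, we see that $x_{i1}^{n+1}\det Y$ is a chain of size $n^3$. So $\varphi$ is a sum of chains of total size $n^4$. Lemma \ref{schur} gives a linear map
$$f:\Mat_n(\R)\longrightarrow\Mat_{n^4+1}(\R)$$
that sends non-singular matrices to non-singular matrices.

Finally, let $p\geq n^5$, and let $j\in\inter0{n-1}$ be the remainder of $p$ modulo $n$. Then $p-j(n^4+1)$ is a non-negative multiple of $n$. A direct sum of $j$ copies of $f(A)$ and of copies of $A$ shows that $(p,p)$ is admissible. Adding zero rows, we conclude that $(p,q)$ is admissible for every $q\geq p$.
\end{proof}

\end{document}
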